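\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Ballistic Behavior for a Driven Tagged Particle\\ in Asymmetric Exclusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the asymmetric exclusion process on $\Z$ in which one tagged particle has jump rates of its own. Z.~Wang proved that this particle can have a positive speed, under an ergodic invariant measure of the environment process, although its drift is negative. We give a short proof, with an explicit lower bound for the speed. It rests on a Feynman--Kac identity for the Bernoulli measure, Jensen's inequality, and conservation of particles. We also give short proofs of Wang's two other theorems on ballistic behavior.
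\end{abstract}

\section{Introduction}

Place red particles and one green tagged particle on $\Z$, with at most one particle per site. A red particle attempts a jump of size $z$ at rate $p(z)$, and the green particle attempts it at rate $q(z)$. An attempt succeeds if the target site is vacant. The question is how the displacement $D_t$ of the green particle grows with $t$.

When $p(\cdot)=q(\cdot)$, the Bernoulli measures are invariant and ergodic for the environment seen from the tagged particle. At density $\rho$ the speed is then $(1-\rho)\sum_z zp(z)$ \cite{Sa}. Fluctuations are studied in \cite{Ar,KV,SVY}, and Chapter III.4 of \cite{Li99} surveys the subject.

When the rates differ, explicit invariant measures are in general not available. For symmetric nearest-neighbor red particles, Landim, Olla and Volchan \cite{LOV} found a displacement of order $\sqrt t$. For symmetric red particles in dimension at least three, Loulakis \cite{Lo} proved an Einstein relation.

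The asymmetric case on $\Z$ was treated by Wang \cite{Wa}, who proved linear growth of $D_t$ in three situations. The main result is that a tagged particle with negative drift can have positive speed. Its proof first compares the system with one where the tagged particle is frozen, through an order-preserving coupling related to that of Ferrari, Lebowitz and Speer \cite{FLS}. It then shows by contradiction that the current past the frozen particle is positive. This second step uses the classification of translation invariant stationary measures, and Liggett's results \cite{Li75,Li77} on exclusion with reservoirs.

In this article we prove that result without couplings and without any information on the stationary measures of other systems. We start from the Bernoulli measure and observe that a single quantity, the drop in density across the tagged particle, governs both the current past that particle and the growth of relative entropy. Comparing the two gives a linear inequality that bounds the drop from below. We then give short, independent proofs of the other two theorems of \cite{Wa}.

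\section{Notation and Results}

In this section we define the environment process, state the theorems, outline the main proof, and list the standard facts that we use.

The environment process $\xi_t$ takes values in $\mathbb X=\{0,1\}^{\Z\setminus\{0\}}$, where $\xi_t(x)=1$ means that $D_t+x$ holds a red particle. We take $D_0=0$, and always assume that $p(\cdot)$ has finite range and $\sum_zq(z)<\infty$. The generator is $L=L^{ex}+L^{sh}$, where for local $f$
\begin{align*}
L^{ex}f(\xi)&=\sum_{x,y\neq0}p(y-x)\,\xi(x)(1-\xi(y))\,\bigl(f(\xi^{x,y})-f(\xi)\bigr),\\
L^{sh}f(\xi)&=\sum_{z\ne0}q(z)\,(1-\xi(z))\,\bigl(f(\theta_z\xi)-f(\xi)\bigr).
\end{align*}
Here $\xi^{x,y}$ is $\xi$ with the values at $x$ and $y$ exchanged. The shift is given by $(\theta_z\xi)(x)=\xi(x+z)$ for $x\neq-z$ and $(\theta_z\xi)(-z)=\xi(z)$.

We write $\av{\nu}{f}=\int f\,d\nu$, and $\PP^\nu$, $\EE^\nu$ for the process with initial law $\nu$. The Bernoulli product measure of density $\rho$ is $\mu_\rho$. Under the step measure $\mu_{1,0}$, the negative sites are occupied and the positive sites are vacant. The drift of a red particle is $w=\sum_zzp(z)$. We abbreviate asymmetric exclusion process to AEP. The main theorem uses the following assumptions.
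\begin{enumerate}[label=A\arabic*]
\item\label{A1} (Asymmetry) $p(1)>p(-1)$ and $p(2)=p(-2)>0$.
\item\label{A2} (Range 2) $p(z)=0$ for $|z|>2$.
\end{enumerate}

The three theorems are numbered as in \cite{Wa}. The first concerns a particle that only moves against the flow.

\begin{theorem}[A Tagged Particle with Only Left Jumps]\label{thm:left}
Suppose that $p(1)$, $p(2)$ and $w$ are positive, as is the case under \ref{A1} and \ref{A2}. Let $q(\cdot)$ be nonzero and supported on the negative integers. Then there is a constant $c<0$ such that
\[\limsup_{t\to\infty}\frac{D_t}{t}\le c,\qquad\PP^{\mu_{1,0}}\text{-a.s.}\]
\end{theorem}

The second concerns a particle that is faster than the red ones.

\begin{theorem}[A Fast Tagged Particle]\label{thm:fast}
Let $p(\cdot)$ be supported on $\{-2,-1,1\}$ and $q(\cdot)$ on $\{-1,1,2\}$. Suppose that $p(-2)\le p(-1)$, $q(-1)\le p(-1)$, $q(1)\ge p(1)$ and $w>0$. Then for every $\rho\in(0,1)$,
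\[\liminf_{t\to\infty}\frac{D_t}{t}\ge(1-\rho)w,\qquad\PP^{\mu_\rho}\text{-a.s.}\]
\end{theorem}

The third is the main theorem. To state it, put
\[a=p(1)-p(-1),\qquad b=q(-1)-q(1),\qquad\gamma=\frac{a/24-q(1)}{p(2)+6(a+b)}.\]

\begin{theorem}[Negative Drift and Positive Speed]\label{thm:main}
Assume \ref{A1} and \ref{A2}. There are nearest-neighbor rates $q(\cdot)$, an ergodic invariant measure $\nu_e$ for $\xi_t$, and a constant $m$ such that
\begin{enumerate}[label=\alph*.]
\item $q(-1)>q(1)>0$;
\item $\lim_{t\to\infty}D_t/t=m>0$, $\PP^{\nu_e}$-a.s.
\end{enumerate}
More precisely, for all nearest-neighbor rates with $b\ge0$ there is an ergodic invariant measure with speed $m\ge q(1)\gamma-b$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1--2.3 of \cite{Wa}. The condition $p(-1)\ge p(-2)$ imposed there is not needed in Theorems \ref{thm:left} and \ref{thm:main}, and the condition $q(2)<q(1)$ is not needed in Theorem \ref{thm:fast}. We do not treat the longer-range variants of Theorems \ref{thm:fast} and \ref{thm:main} mentioned in Remark 1 of \cite{Wa}.
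\end{remark}

The proof of Theorem \ref{thm:main} occupies Sections \ref{sec:invariant} and \ref{sec:main}. When $b$ is small, the speed is close to $q(1)$ times the mean of the density drop
\[g(\xi)=\xi(-1)-\xi(1),\]
so we need a lower bound for this mean. Start from $\mu_{1/2}$ and suppose that $g$ is small on average. Then little entropy is produced, so many particles ahead of the tagged one still have a vacant right neighbor, and these carry a positive current (Lemma \ref{lem:entropy}). That current has to be fed by jumps over the tagged particle, whose net rate is $p(2)g$ (Lemma \ref{lem:mass}). Hence $g$ cannot be small. Theorems \ref{thm:left} and \ref{thm:fast} are proved in Sections \ref{sec:left} and \ref{sec:fast}.

We use four standard facts. The last is not needed for Theorem \ref{thm:main}.
\begin{enumerate}[label=F\arabic*]
\item\label{F1} (Generators) Since $L$ is a bounded perturbation of an exclusion generator, $\xi_t$ is Feller and the local functions form a core. Thus $\nu$ is invariant if and only if $\av{\nu}{Lf}=0$ for all local $f$ \cite[Chapters I and VIII]{Li85}. For continuous $V$ and local $f$, the Feynman--Kac formula says that
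$u_t(\xi)=\EE^{\xi}[e^{-\int_0^tV(\xi_s)ds}f(\xi_t)]$ lies in the domain of $L$ and solves $\partial_tu_t=(L-V)u_t$ in $C(\mathbb X)$ \cite[Chapter 3]{Li10}.

\item\label{F2} (Ergodicity) The invariant measures of a Feller process on a compact metric space form a compact convex set. Started from an extreme point of this set, the process is ergodic \cite[Theorems B7 and B52]{Li99}.

\item\label{F3} (Martingales) A counting process with bounded intensity $r_s$ equals $\int_0^tr_s\,ds+o(t)$ a.s. Likewise $\int_0^tLf(\xi_s)\,ds=o(t)$ a.s.\ for local $f$. Both follow from the strong law for martingales with predictable quadratic variation $O(t)$.

\item\label{F4} (Stationary current) If $p(1)>0$, the Bernoulli measure of density $\rho$ on $\{0,1\}^\Z$ is an extremal invariant measure for the ordinary AEP $\zeta_t$ with rates $p(\cdot)$; see \cite[Theorem III.1.17]{Li99} and \cite{Se}. Let $J_t$ be the net number of its particles that cross the bond $(0,1)$ by time $t$. Under this measure, \ref{F2} and \ref{F3} give $J_t/t\to w\rho(1-\rho)$ a.s.
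\end{enumerate}

We close the section with the sources of the ideas.

\begin{remark}\
\begin{enumerate}
\item Identity \eqref{eq:FK} below is of the same type as Jarzynski's equality \cite{Ja} in the Feynman--Kac form of Hummer and Szabo \cite{HS}. Lemma \ref{lem:entropy} amounts to the usual bound on entropy growth by $L^*1$, followed by the entropy inequality \cite{Ya,KL}. For entropy estimates on environment processes, see for example \cite{Lo,JM}. Our contribution is to combine this bound with Lemma \ref{lem:mass}.
\item Section \ref{sec:left} uses the basic coupling \cite[Chapter VIII]{Li85}. Counting discrepancies against a stationary copy is a familiar device in hydrodynamics \cite{Re}.
\item Section \ref{sec:fast} follows the strategy of \cite{Wa}, with the order-preserving coupling of \cite{FLS,Wa}. The simplification there is to write the coupling as four explicit monotone maps. The passage from an invariant measure to a speed in Section \ref{sec:main} is standard and is also the one used in \cite{Wa}.
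\end{enumerate}
\end{remark}

\section{Invariant Measure and a Lower Bound for the Density Drop}\label{sec:invariant}

In this section we construct an invariant measure under which the mean of $g$ is at least $\gamma$. We assume \ref{A1} and \ref{A2}, and that $q(\cdot)$ is nearest-neighbor with $b\ge0$. We write $\mu=\mu_{1/2}$ and $\kappa=a+b$.

Let $\tau$ be an exponential time with mean $T$, independent of the process, and let $\nu_T$ be the law of $\xi_\tau$ under $\PP^\mu$. For continuous $h$,
\begin{equation}\label{eq:average}
\EE^\mu\int_0^\tau h(\xi_s)\,ds=\int_0^\infty e^{-s/T}\,\EE^\mu[h(\xi_s)]\,ds=T\av{\nu_T}{h}.
\end{equation}
Taking $h=Lf$ with $f$ local, we obtain from Dynkin's formula
\begin{equation}\label{eq:resolvent}
T\av{\nu_T}{Lf}=\av{\nu_T}{f}-\av{\mu}{f}.
\end{equation}

The first lemma bounds the departure of $\nu_T$ from $\mu$ by the density drop.

\begin{lemma}\label{lem:entropy}
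For every local function $\Psi$ and every $T>0$,
\[\av{\nu_T}{\Psi}\le\log\av{\mu}{e^\Psi}+\kappa T\av{\nu_T}{g}.\]
\end{lemma}

\begin{proof}
Let $f$ be local. The maps $\xi\mapsto\xi^{x,y}$ and $\theta_z$ permute coordinates, so they preserve $\mu$. Changing variables gives
\begin{align*}
\bigl\langle\mu,\ \xi(x)(1-\xi(y))(f(\xi^{x,y})-f(\xi))\bigr\rangle&=\av{\mu}{(\xi(y)-\xi(x))f},\\
\bigl\langle\mu,\ (1-\xi(z))(f(\theta_z\xi)-f(\xi))\bigr\rangle&=\av{\mu}{(\xi(z)-\xi(-z))f}.
\end{align*}
The second line shows that $\av{\mu}{L^{sh}f}=b\av{\mu}{gf}$. Choose $N$ so that $f$ depends only on sites in $[-N+2,N-2]$. Multiply the first line by $p(y-x)$ and sum over $x,y\in[-N,N]\setminus\{0\}$. The jumps of length two cancel, and those of length one telescope on each side of the origin:
\[\av{\mu}{L^{ex}f}=a\bigl\langle\mu,\ (\xi(-1)-\xi(-N)+\xi(N)-\xi(1))f\bigr\rangle=a\av{\mu}{gf}.\]
The last equality holds because $\xi(N)-\xi(-N)$ has mean zero and is independent of $f$.

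Thus $\av{\mu}{(L-\kappa g)f}=0$ for local $f$, and hence for all $f$ in the domain of $L$. By \ref{F1} with $V=\kappa g$ and $f=e^\Psi$, the integral $\av{\mu}{u_t}$ is constant in $t$. That is,
\begin{equation}\label{eq:FK}
\EE^\mu\Bigl[\exp\Bigl(\Psi(\xi_t)-\kappa\int_0^tg(\xi_s)\,ds\Bigr)\Bigr]=\av{\mu}{e^\Psi},\qquad t\ge0.
\end{equation}
By independence we may replace $t$ with $\tau$. Jensen's inequality and \eqref{eq:average} finish the proof.
\end{proof}

The second lemma expresses conservation of particles ahead of the tagged particle. Define
\[S_k=\sum_{x=1}^k\xi(x),\qquad F_n=\sum_{k=2}^{n+1}S_k,\qquad B_n=\sum_{k=2}^{n+1}\xi(k)(1-\xi(k+1)).\]

\begin{lemma}\label{lem:mass}
With $C=p(-1)+4p(2)$, we have
\[LF_n\le np(2)g-aB_n+nq(1)+C.\]
\end{lemma}

\begin{proof}
Let $k\ge2$. At its left end, the interval $[1,k]$ exchanges red particles only through the pair $\{-1,1\}$, and the net inflow there is $p(2)g$. The net outflow at its right end is
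\[a\,\xi(k)(1-\xi(k+1))+p(-1)\bigl(\xi(k)-\xi(k+1)\bigr)+p(2)\bigl(\xi(k-1)+\xi(k)-\xi(k+1)-\xi(k+2)\bigr).\]
Setting $h_k=p(-1)\xi(k)+p(2)\bigl(\xi(k-1)+2\xi(k)+\xi(k+1)\bigr)$, we get
\[L^{ex}S_k=p(2)g-a\,\xi(k)(1-\xi(k+1))+h_{k+1}-h_k.\]
The jumps of the tagged particle contribute
\begin{equation}\label{eq:shift}
L^{sh}S_k=q(1)(1-\xi(1))\,\xi(k+1)-q(-1)(1-\xi(-1))\,\xi(k)\le q(1).
\end{equation}
Now sum over $k=2,\dots,n+1$ and use $0\le h_k\le C$.
\end{proof}

\begin{theorem}\label{thm:drop}
There is an invariant measure $\bar\nu$ with $\av{\bar\nu}{g}\ge\gamma$.
\end{theorem}

\begin{proof}
Let $n$ be even. Under $\mu$, the $n/2$ terms of $B_n$ with $k$ even are independent Bernoulli variables of mean $1/4$. Dropping the other terms gives
\[\av{\mu}{e^{-B_n}}\le\Bigl(\frac34+\frac1{4e}\Bigr)^{n/2}\le e^{-n/12}.\]
Lemma \ref{lem:entropy} with $\Psi=-B_n$ therefore yields
\begin{equation}\label{eq:lower}
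\av{\nu_T}{B_n}\ge\frac n{12}-\kappa T\av{\nu_T}{g}.
\end{equation}
On the other hand, $F_n\ge0$ and $\av{\mu}{F_n}=n(n+3)/4$. So \eqref{eq:resolvent} and Lemma \ref{lem:mass} yield
\begin{equation}\label{eq:upper}
a\av{\nu_T}{B_n}\le np(2)\av{\nu_T}{g}+nq(1)+C+\frac{n(n+3)}{4T}.
\end{equation}
Take $T=6n/a$, combine \eqref{eq:lower} and \eqref{eq:upper}, and divide by $n$:
\begin{equation}\label{eq:key}
(p(2)+6\kappa)\av{\nu_T}{g}\ge\frac a{24}-q(1)-O(1/n).
\end{equation}
Since $\mathbb X$ is compact, these measures have a weak limit point $\bar\nu$ as $n\to\infty$. By \eqref{eq:resolvent}, $\av{\bar\nu}{Lf}=0$ for all local $f$, so $\bar\nu$ is invariant. By \eqref{eq:key}, $\av{\bar\nu}{g}\ge\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to choose an ergodic measure and compute its speed.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The continuous linear functional $\nu\mapsto\av{\nu}{g}$ attains its maximum over the invariant measures at an extreme point $\nu_e$. This measure is ergodic by \ref{F2}, and $\av{\nu_e}{g}\ge\gamma$ by Theorem \ref{thm:drop}. The local drift of the tagged particle is
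\[v(\xi)=q(1)(1-\xi(1))-q(-1)(1-\xi(-1))=q(1)g(\xi)-b(1-\xi(-1)).\]
By \ref{F3} and the ergodic theorem, $\PP^{\nu_e}$-a.s.,
\[\lim_{t\to\infty}\frac{D_t}t=\lim_{t\to\infty}\frac1t\int_0^tv(\xi_s)\,ds=\av{\nu_e}{v}\ge q(1)\gamma-b.\]
Fix any $q(1)\in(0,a/24)$. The right-hand side is continuous in $b$ and positive at $b=0$. Hence it is positive for all small $b>0$, and these rates satisfy both a.\ and b.
\end{proof}

\begin{remark}
The tagged particle need not be slow: every $q(1)>0$ works if $b>0$ is small enough. To see this, let $M_n=\sum_{k=2}^{n+1}(\xi(k)-\frac12)$. The equality in \eqref{eq:shift} gives
\[L^{sh}F_n\le v\cdot\Bigl(\frac n2+M_n\Bigr)+q(1)\le\frac n2q(1)g+q(-1)|M_n|+q(1).\]
Apply Lemma \ref{lem:entropy} to $\Psi=s|M_n|$ with $s=a/(6q(-1))$, using $\av{\mu}{e^{s|M_n|}}\le2e^{s^2n/8}$. With the resulting bound in place of $nq(1)$ in \eqref{eq:upper}, inequality \eqref{eq:key} becomes
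\[\Bigl(p(2)+6\kappa+\frac{q(1)}2+\frac{36\kappa\,q(-1)^2}{a^2}\Bigr)\av{\nu_T}{g}\ge\frac a{48}-O(1/n).\]
The rest of the proof is unchanged.
\end{remark}

\section{Ballistic Behavior of a Tagged Particle with Only Left Jumps}\label{sec:left}

In this section we prove Theorem \ref{thm:left}, and we work under its assumptions. We first show that, unless the tagged particle is already ballistic, there are often holes just to its right. We then show that these holes reach a site to which it can jump. Let $R$ be the range of $p(\cdot)$, and put
\[\Lambda=\sum_z\bigl(p(z)+q(z)\bigr),\qquad H_t(x)=\int_0^t(1-\xi_s(x))\,ds.\]

\begin{lemma}\label{lem:holes}
$\PP^{\mu_{1,0}}$-a.s.,
\[\frac{wt}4\le|D_t|+\Lambda\sum_{y=1}^RH_t(y)+o(t).\]
\end{lemma}

\begin{proof}
Let $\eta_t\in\{0,1\}^\Z$ record the sites occupied by red or green particles in the fixed frame. Let $\zeta_t$ be the ordinary AEP started from the Bernoulli measure of density $1/2$. Give each ordered pair $(x,y)$ a Poisson clock of rate $p(y-x)$. When it rings, any red particle at $x$ and any $\zeta$-particle at $x$ attempt to jump to $y$, each in its own system. The green particle has separate clocks.

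Recall that $D_t\le0$. With $J_t$ as in \ref{F4}, define
\[U_t=J_t+\sum_{D_t<x\le0}\zeta_t(x)+\sum_{x>D_t}\eta_t(x)(1-\zeta_t(x)).\]
Only finitely many red particles get to the right of the green one in bounded time, so $U_t$ is finite and changes finitely often in bounded time. Moreover $U_0=0$ and $U_t\ge J_t$.

Call a site \emph{covered} if it is occupied in $\eta$ or in $\zeta$. At each transition, the increment of $U$ is the change in the number of covered sites to the right of the green particle. A green jump of size $z$ therefore increases $U$ by at most $|z|$. If the clock $(x,y)$ rings while the green particle is at $D$, there are three cases.
\begin{enumerate}[label=(\roman*)]
\item $y\le D$. The site $y$ is not counted, and $x$ cannot become covered. So $U$ does not increase.
\item $x,y>D$. If $y$ becomes covered, it was vacant in both systems, so every particle at $x$ has left. Again $U$ does not increase.
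\item $x\le D<y$. Then $U$ increases by at most one, and only if $\eta(y)=0$ before the ring.
\end{enumerate}
Rings of type (iii) with $\eta(y)=0$ have intensity at most $\Lambda\sum_{y=1}^R(1-\xi_s(y))$. By \ref{F3},
\[J_t\le U_t\le|D_t|+\Lambda\sum_{y=1}^RH_t(y)+o(t).\]
Finally, $J_t=wt/4+o(t)$ by \ref{F4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:left}]
A hole at $x$ in the environment is filled at rate at most $\Lambda$. Hence, for distinct $x,y\neq0$,
\begin{align*}
L(1-\xi(x))&\ge p(y-x)\,\xi(x)(1-\xi(y))-\Lambda(1-\xi(x))\\
&\ge p(y-x)(1-\xi(y))-2\Lambda(1-\xi(x)).
\end{align*}
Integrating in time and using \ref{F3}, we get
\begin{equation}\label{eq:chain}
p(y-x)H_t(y)\le2\Lambda H_t(x)+o(t)\quad\text{a.s.}
\end{equation}
Fix $z<0$ with $q(z)>0$. The tagged particle makes at most $|D_t|$ jumps of size $z$ by time $t$, so $q(z)H_t(z)\le|D_t|+o(t)$ by \ref{F3}. Apply \eqref{eq:chain} along the path $z,z+1,\dots,-1,1,2,\dots,R$, whose steps have the positive rates $p(1)$ and $p(2)$. This gives a deterministic constant $K$ with
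\[\Lambda\sum_{y=1}^RH_t(y)\le K|D_t|+o(t)\quad\text{a.s.}\]
By Lemma \ref{lem:holes}, the theorem holds with $c=-w/(4(1+K))$.
\end{proof}

\section{Ballistic Behavior of a Fast Tagged Particle}\label{sec:fast}

In this section we prove Theorem \ref{thm:fast}, and we work under its assumptions. Following \cite{Wa}, we label the particles from left to right and compare their positions with those in an ordinary AEP.

\subsection{Four Monotone Moves}

List the positions of all particles, including the green one, as an increasing sequence $X=(X_i)_{i\in\Z}$. When one particle passes another, their labels are exchanged. Write $X\ge Y$ if $X_i\ge Y_i$ for all $i$. For the particle with label $i$ we define four moves $X\mapsto X'$. Coordinates that are not displayed are unchanged.
\begin{enumerate}[label=M\arabic*]
\item\label{M1} (Rate $p(1)$) Jump to $X_i+1$ if it is vacant:
\[X_i'=\min\{X_i+1,\,X_{i+1}-1\}.\]
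\item\label{M2} (Rate $p(-1)-p(-2)$) Jump to $X_i-1$ if it is vacant:
\[X_i'=\max\{X_i-1,\,X_{i-1}+1\}.\]
\item\label{M3} (Rate $p(-2)$) Jump to $X_i-1$ if both $X_i-2$ and $X_i-1$ are vacant:
\[X_i'=\min\bigl\{X_i,\,\max\{X_i-1,\,X_{i-1}+2\}\bigr\}.\]
\item\label{M4} (Rate $p(-2)$) Jump to the leftmost vacant site of $\{X_i-2,X_i-1\}$, if there is one:
\[X_{i-1}'=\min\bigl\{X_{i-1},\,\max\{X_i-2,\,X_{i-2}+1\}\bigr\},\qquad X_i'=\max\{X_i-2,\,X_{i-1}'+1\}.\]
\end{enumerate}
The formulas in \ref{M3} and \ref{M4} are checked on the four occupation patterns of $\{X_i-2,X_i-1\}$. Every formula is nondecreasing in each coordinate, so every move preserves the order $\ge$.

Together these moves generate the AEP with rates $p(\cdot)$. Indeed, a vacant site $X_i-2$ is reached only by \ref{M4}. A vacant site $X_i-1$ is reached by \ref{M2} and by exactly one of \ref{M3} and \ref{M4}, at total rate $p(-1)$.

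\begin{lemma}\label{lem:order}
Let $Y(t)$ be the labeled ordinary AEP with the same initial positions as the driven system, with $Y_0(0)=0$. The two systems can be coupled so that $D_t\ge Y_0(t)$ for all $t$.
\end{lemma}

\begin{proof}
Give each label a Poisson clock for each of the four moves. Run $Y(t)$ and the driven system $X(t)$ with these clocks from $X(0)=Y(0)$, making two changes for the green particle of $X$.
\begin{enumerate}[label=(\roman*)]
\item Its proposed jumps of size $-2$ are canceled. Its proposed jumps of size $-1$ are accepted independently with probability $q(-1)/p(-1)$.
\item It attempts extra jumps of size $1$ at rate $q(1)-p(1)$, and of size $2$ at rate $q(2)$. Every label has clocks for these jumps, which act only while that label is green.
\end{enumerate}
The green particle then has rates $q(\cdot)$.

A ring at label $i$ involves only the labels in $[i-2,i+2]$. In a bounded time interval there are arbitrarily long runs of labels without rings, in both directions. The system thus splits into finite blocks, and it suffices to check that each ring preserves $X\ge Y$. At the ring of a move $M$, the new state of $X$ is $MX$, or else $X\ge MX$ if a left jump was canceled. In either case it dominates $MY$. An extra jump increases $X$ and leaves $Y$ unchanged. Hence $X(t)\ge Y(t)$ for all $t$.

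Red jumps to the right and green jumps to the left have length one, so the label of the green particle never decreases. Therefore $D_t\ge X_0(t)\ge Y_0(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fast}}

\begin{proof}
Fix $0<u<(1-\rho)w$, and let $\zeta_t$ be the stationary AEP of density $\rho$. By Hoeffding's inequality, the Borel--Cantelli lemma and \ref{F4}, almost surely along integer times $n$,
\[\frac1n\Bigl(\sum_{0<x\le un}\zeta_n(x)-J_n\Bigr)\longrightarrow\rho u-\rho(1-\rho)w<0.\]
This remains true after conditioning on $\zeta_0(0)=1$, an event of positive probability. The conditioned process is the occupation process of $Y(t)$. The quantity in parentheses is then the label of the rightmost particle of $Y(n)$ in $(-\infty,un]$. It is eventually negative, so Lemma \ref{lem:order} gives $D_n\ge Y_0(n)>un$ for all large $n$.

By \ref{F3}, the green particle makes $o(n)$ jumps during $[n,n+1]$. Thus $\liminf_{t\to\infty}D_t/t\ge u$ a.s. Let $u$ increase to $(1-\rho)w$ along a sequence.
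\end{proof}

\end{document}
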